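\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\I{\mathcal I}
\def\V{\mathcal V}
\def\m{\mathfrak m}

\begin{document}
\title{Irreducibility of families of plane curves with nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_d(n,k)$ be the family of irreducible complex plane curves of degree $d\ge 6$ with $n$ nodes and $k$ ordinary cusps. We prove that $V_d(n,k)$ is irreducible if $6n+9k<d^2$, which doubles the range $\frac{25}{2}n+18k<d^2$ of Greuel, Lossen and Shustin. For curves with cusps only, this closes the asymptotic gap between the criteria for smoothness and for irreducibility. As an application, we show that the singular points can be prescribed at general points of the plane and that their monodromy group is $S_n\times S_k$.
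\end{abstract}

\maketitle

\section{Introduction}

Let $V_d(n,k)$ be the family of irreducible curves of degree $d$ in the complex projective plane whose singularities are exactly $n$ nodes and $k$ ordinary cusps. It is called \emph{T-smooth} if, with its natural scheme structure, it is smooth of the expected dimension $d(d+3)/2-n-2k$. When $k=0$, the family is T-smooth by Severi \cite{Se} and irreducible by Harris \cite{H}. Both properties can fail in the presence of cusps. The sextics with six cusps form a reducible family (Zariski \cite{Z}), and so do the curves of degree $6p$ with $6p^2$ cusps (Shustin \cite{Sh}). It is a classical problem to find for which $d,n,k$ the two properties still hold; we refer to \cite{GLS3} for a survey.

Kang \cite{K} treated the case of at most three cusps. Conditions for irreducibility which allow a quadratic number of cusps were found by Shustin \cite{Sh} and improved by Barkats \cite{Ba}. The best ones that we know of are due to Greuel, Lossen and Shustin \cite{GLS2,GLS3}. They proved that $V_d(n,k)$ is T-smooth, respectively irreducible, if
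$$
4n+9k\le (d+3)^2,\qquad\text{respectively}\qquad \tfrac{25}{2}\,n+18k<d^2 .
$$
Thus, for curves with cusps only and $d^2/18\le k<d^2/9$, these results say that the family is a manifold, and they leave open whether it is connected.

We answer this question in the affirmative. More generally, we prove in Theorem \ref{main} that $V_d(n,k)$ is irreducible whenever $d\ge6$ and
\begin{equation}\label{hyp}
6n+9k<d^2 .
\end{equation}

The proofs in \cite{Sh,Ba,GLS2} rest on the vanishing of $H^1$ for a scheme which fixes the singularities of a general member of the family. We do not prove such a vanishing directly. Instead, we fix the positions of the singular points and consider all the curves, even the reducible and non-reduced ones, which have at least the prescribed singularities there. They form a projective variety, cut out by hyperplanes and quadrics. The main step, in Section \ref{degenerate}, is to show that the degenerate curves have codimension at least two. Then the smooth part of each fibre contains a complete curve. A positivity argument on this curve shows that the singular points move freely in every component, and the connectedness of complete intersections shows that there is only one component.

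In Section \ref{position} we deduce that, under (\ref{hyp}), the nodes and the cusps can be placed at general points and are permuted in all possible ways by the monodromy. For nodal curves, the statement on general position goes back to Arbarello and Cornalba \cite{AC} (see also Treger \cite{T}).

The last section is devoted to the case $n=0$. There $1/9$ is the best possible coefficient of $d^2$ in a condition which ensures T-smoothness and irreducibility together. We do not determine the best coefficient for irreducibility alone; it now lies between $1/9$ and $1/6$.

\section{Marked curves}

A \emph{curve} is an effective divisor $F=\{f=0\}$ in $\PP^2$, and \emph{integral} means reduced and irreducible. The curves of degree $m$ form a projective space of dimension $N(m)=m(m+3)/2$. Note that
$$
N(m'+m'')=N(m')+N(m'')+m'm''.
$$
We write $m_p(F)$ for the multiplicity of $F$ at $p$ and $(F\cdot G)_p$ for the local intersection number.

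\begin{defi}
Let $P$ be a finite ordered set of distinct points of $\PP^2$, each with a \emph{weight} $w(p)\in\{1,2\}$. We say that $P$ \emph{marks} $F$ if $F$ is singular at every $p\in P$ and, when $w(p)=2$, the Hessian of a local equation of $F$ at $p$ is degenerate. We denote by $|P|$ the number of points, by $k(P)$ the number of points of weight $2$, and by $w(P)=|P|+k(P)$ the total weight.
\end{defi}

To a marked curve $(P,F)$ we attach a scheme $Z=Z(P,F)$ of degree $w(P)$. At a point of weight $1$ it is the reduced point. At a point $p$ of weight $2$ we choose $v\ne0$ in the kernel of the Hessian, and the ideal of $Z$ is $\{g: g(p)=\partial_vg(p)=0\}$.

A \emph{family} is an irreducible variety $B$ with a morphism to the variety of marked curves of given degree and weights. If $A$ is an object which depends algebraically on the point of $B$, we denote by $\dim(A)$ the dimension of the set of its values. We put
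$$
\dim(A\mid A')=\dim(A,A')-\dim(A'),
$$
which is the dimension of the set of values of $A$ when $A'$ has a fixed general value. These numbers do not change if $B$ is replaced by an irreducible variety which dominates it. So we always assume that $B$ is smooth, that the components of $F$ are numbered, and that their degrees, their multiplicities, and their multiplicities and intersection numbers at the marked points are constant on $B$.

We denote by $\dot f$ and $\dot p$ the derivatives along a tangent vector at a general point of $B$. By generic smoothness, $\dim(F)$ is the dimension of the space of all the $\dot f$ modulo $f$. The same holds for $\dim(F\mid A')$ if we only use vectors tangent to the fibre of $A'$. In particular, if $f$ and all the $\dot f$ vanish on a finite scheme $Y$, and $m=\deg F$, then
\begin{equation}\label{tangent}
H^1(\I_Y(m))=0\quad\Longrightarrow\quad \dim(F)\le N(m)-\deg Y .
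\end{equation}

\begin{lem}\label{basic}
Let $(P,F)$ be a family of marked curves of degree $m$.
\begin{enumerate}
\item Every $\dot f$ vanishes on $Z(P,F)$.
\item If a curve $G$ contains a subscheme of $Z(P,F)$ of length $l\ge1$ supported at $p$, then $(F\cdot G)_p\ge l+1$.
\item If $F$ is reduced, then $H^1(\I_P(m))=0$ and $\dim(F)\le N(m)-|P|$.
\item If $F$ is integral, then $3k(P)\le m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We work in an affine chart. Differentiating $f(p)=0$ and $\nabla f(p)=0$, we get $\dot f(p)=0$ and $\nabla\dot f(p)+\operatorname{Hess}_p(f)\,\dot p=0$. The second equation gives $\partial_v\dot f(p)=0$ for $v$ in the kernel of the Hessian.

(2) This is clear if $l=1$, if $m_p(F)\ge3$, or if $G$ is singular at $p$. In the remaining case, $G$ is smooth and tangent to the tangent cone of $F$.

(3) Let $\nu:\tilde F\to F$ be the normalization. The conductor ideal is $\mathcal C\cong(\nu_*\omega_{\tilde F})(3-m)$, so $H^1(\mathcal C(m))=0$. Hence the forms of degree $m$ map onto $\OO_F/\mathcal C$, which maps onto $\OO_P$. Now use (\ref{tangent}).

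(4) The partial derivatives of $f$ vanish on $Z(P,F)$. We apply (2) and B\'ezout's theorem to a non-zero one.
\end{proof}

The next lemma is a version of the argument with unstable bundles used by Chiantini and Sernesi \cite{CS} and by Greuel, Lossen and Shustin \cite{GLS1}. We give the proof because our marked points may be arbitrary singularities.

\begin{lem}\label{vanishing}
Let $(P,F)$ be an integral marked curve of degree $m\ge3$, and let $Y\subset Z(P,F)$ be a subscheme with $\deg Y<\frac29m^2$. Then $H^1(\I_{Y^+}(m))=0$ for every finite scheme $Y^+\supset Y$ in $\PP^2$ such that $\deg Y^+\le\deg Y+3$.
\end{lem}

\begin{proof}
We first show that $H^1(\I_Y(m-3))=0$. Otherwise, we replace $Y$ by a minimal subscheme for which this group is not zero. Then $Y$ is non-empty and curvilinear, and the Serre construction (see \cite{L}) gives a vector bundle $\mathcal F$ of rank two with an exact sequence
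$$
0\to\OO\to\mathcal F\to\I_Y(m)\to0 .
$$
We have $c_1(\mathcal F)^2=m^2>4\deg Y=4c_2(\mathcal F)$. By Bogomolov's theorem (see \cite{L}), there is an exact sequence
$$
0\to\OO(m-b)\to\mathcal F\to\I_{Y'}(b)\to0
$$
with $Y'$ finite and $b<m/2$. Hence $\deg Y\ge b(m-b)$. Since $m-b>0$, the map $\OO(m-b)\to\I_Y(m)$ is not zero, so $Y$ lies on a curve $G$ of degree $b\ge1$. As $F$ is integral and $b<m$, Lemma \ref{basic}(2) gives $bm\ge\frac32\deg Y$. Therefore,
$$
b(m-b)\le\deg Y\le\tfrac23bm .
$$
It follows that $m/3\le b<m/2$. Then $\deg Y\ge b(m-b)\ge\frac29m^2$, a contradiction.

Suppose now that $Y_0\subset Y_1$ are finite schemes with $\deg Y_1\le\deg Y_0+1$ and $H^1(\I_{Y_0}(j))=0$, where $j\ge0$. Then $\I_{Y_0}$ is $(j+1)$-regular. So $\I_{Y_0}(j+1)$ is globally generated and has no $H^1$. Its sections map onto $\I_{Y_0}/\I_{Y_1}$, whence $H^1(\I_{Y_1}(j+1))=0$. The lemma follows by applying this three times.
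\end{proof}

\begin{cor}\label{integral}
For a family $(P,F)$ of integral marked curves of degree $m$,
$$
\dim(F)\le N(m)-\min\left\{w(P),\ \tfrac29m^2+2\right\}.
$$
\end{cor}

\begin{proof}
If $m\le2$, then $P$ is empty. Otherwise we take $Y^+\subset Z(P,F)$ of degree $\min\{w(P),\lceil\frac29m^2\rceil+2\}$ and apply Lemma \ref{vanishing} and (\ref{tangent}).
\end{proof}

\section{Reducible and non-reduced curves}\label{degenerate}

From now on, we fix $d\ge6$. Families of degenerate marked curves of degree $d$ can be very large, since a double line carries any number of marked points. However, we only need to consider those sets of points which also occur on an integral curve.

\begin{defi}
A finite set $P\subset\PP^2$ is \emph{admissible} if there is an integral curve of degree $d$ which is singular at all the points of $P$. A family is admissible if $P$ is admissible for its general member.
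\end{defi}

This is a constructible condition on $P$, and it passes to subsets.

\begin{lem}\label{adm}
Let $R$ denote a reduced curve of degree $a$, with $1\le a<d$.
\begin{enumerate}
\item If $P$ is admissible, then $\sum_{p\in P}m_p(R)\le ad/2$.
\item For a family of pairs $(Q,R)$, where $Q\subset R$ is admissible,
$$
\dim(Q,R)\le\min\{N(a)+|Q|,\ ad+3a-1-|Q|\}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is B\'ezout's theorem, and the first bound in (2) is obvious. For the second one, we pass to a dominating family of triples $(Q,R,C)$, where $C=\{c=0\}$ is integral of degree $d$ and singular along $Q$. Fix $R$. The section $c|_R$ has finitely many zeros, so its class in $\PP H^0(\OO_R(d))$ determines $Q$ up to finitely many choices. By Lemma \ref{basic}, both $c$ and $\dot c$ vanish on $Q$, and $Q$ imposes independent conditions on $H^0(\OO_R(d))$. This space has dimension $N(d)-N(d-a)$. Hence,
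$$
\dim(Q\mid R)\le N(d)-N(d-a)-|Q|-1 .
$$
We conclude by adding $\dim(R)\le N(a)$.
\end{proof}

For $0\le m\le d$, we put
$$
e(m)=\min\left\{\frac{m(d-m)}6,\ \frac{m^2}{27}\right\}.
$$

\begin{prop}\label{reduced}
Let $(P,F)$ be an admissible family of reduced marked curves of degree $m\le d$. Then at least one of the following statements holds:
\begin{enumerate}
\item[(a)] $\dim(F)\le N(m)-\frac29m^2$, and if $k(P)>0$ then $\dim(F)\le N(m)-\frac29m^2-1$.
\item[(b)] $\dim(F)\le N(m)-w(P)+e(m)$, and if $m=d$ and $F$ is reducible then $\dim(F)\le N(d)-w(P)-2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $m\geq1$. Let $\Gamma_0,\dots,\Gamma_s$ be the components of $F$, with degrees $\gamma_0\ge\dots\ge\gamma_s$.

Suppose that $\gamma_0\le2m/3$. Then $F=F'+F''$, where the degrees $m',m''$ lie between $m/3$ and $2m/3$. Hence,
$$
\dim(F)\le N(m')+N(m'')=N(m)-m'm''\le N(m)-\tfrac29m^2 .
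$$
The union of two general curves has only nodes, so the first inequality is strict if $k(P)>0$. Thus (a) holds.

We assume from now on that $x=m-\gamma_0<m/3$. Let $S\subset P$ be the set of points which, with their weights, do not mark any single component. We assign every other point to one of the components that it marks. This gives a partition
$$
P=P_0\sqcup\dots\sqcup P_s\sqcup S
$$
in which $P_j$ marks $\Gamma_j$.

If $w(P_0)\ge\frac29\gamma_0^2+2$, then Corollary \ref{integral} gives
$$
\dim(F)\le N(\gamma_0)-\tfrac29\gamma_0^2-2+N(x)
=N(m)-\tfrac29m^2-2-\tfrac19x(5\gamma_0-2x),
$$
and (a) holds again. So we may assume that $w(P_0)<\frac29\gamma_0^2+2$, and hence that $\dim(\Gamma_0)\le N(\gamma_0)-w(P_0)$. We shall prove (b).

For $p\in S$ we have $w(p)\le\sum_{i<j}(\Gamma_i\cdot\Gamma_j)_p$. Indeed, $p$ lies on at least two components, and if the sum is $1$ then $p$ is a node of $F$, so that $w(p)=1$. We can therefore choose integers $w_{ij}(p)=w_{ji}(p)$ with
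$$
w(p)=\sum_{i<j}w_{ij}(p),\qquad 0\le w_{ij}(p)\le(\Gamma_i\cdot\Gamma_j)_p .
$$
By B\'ezout's theorem, the numbers
$$
u_{ij}=\gamma_i\gamma_j-\sum_{p\in S}w_{ij}(p)\qquad(i\ne j)
$$
are non-negative. For $j\ge1$, we set $\rho_j=\dim(\Gamma_j\mid\Gamma_0)$ and
$$
E_j=\rho_j+w(P_j)-N(\gamma_j)-u_{0j}-\frac12\sum_{i\ne0,j}u_{ij}.
$$
We have $\dim(F)\le\dim(\Gamma_0)+\sum_{j\ge1}\rho_j$ and $N(m)=\sum_jN(\gamma_j)+\sum_{i<j}\gamma_i\gamma_j$. It follows that
\begin{equation}\label{excess}
\dim(F)+w(P)-N(m)\le\sum_{j\ge1}E_j .
\end{equation}

We estimate $E_j$ in two ways. First, parts (3) and (4) of Lemma \ref{basic} give $\rho_j\le N(\gamma_j)-|P_j|$ and hence $E_j\le k(P_j)\le\gamma_j^2/3$. So the right-hand side of (\ref{excess}) is at most $x^2/3\le m^2/27$.

Secondly, we claim that
\begin{equation}\label{claim}
E_j\le\tfrac12\gamma_j(d-m),\qquad\text{and}\qquad E_j<-1\ \text{ if } m=d .
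\end{equation}
This will finish the proof, since $\frac12x(d-m)\le m(d-m)/6$ and the left-hand side of (\ref{excess}) is an integer. Write $\gamma=\gamma_j$ and $z=|S\cap\Gamma_j|$. Lemma \ref{adm}(1) gives
\begin{equation}\label{bez}
2|P_j|+z\le\gamma d/2 .
\end{equation}

\smallskip
{\it Case 1:} $\rho_j=0$.

Each point of $S\cap\Gamma_j$ has weight at most $2$. Using (\ref{bez}) and $w(P_j)\le2|P_j|$, we get
$$
\sum_{i\ne j}u_{ij}\ge\gamma(m-\gamma)-2z\ge2w(P_j)-\gamma^2-\gamma(d-m).
$$
Therefore,
$$
E_j\le w(P_j)-N(\gamma)-\frac12\sum_{i\ne j}u_{ij}\le\tfrac12\gamma(d-m)-\tfrac32\gamma ,
$$
which implies (\ref{claim}).

\smallskip
{\it Case 2:} $\rho_j>0$.

Let $g$ be an equation of $\Gamma_j$, and consider the derivatives $\dot g$ taken with $\Gamma_0$ fixed. Modulo $g$, they form a space of dimension $\rho_j$. They vanish on $Z(P_j,\Gamma_j)$.

Let $t$ be the number of points $p\in S$ with $(\Gamma_0\cdot\Gamma_j)_p\ge2$. At each of them, $\dot g(p)=-dg_p(\dot p)=0$. In fact, either $dg_p=0$; or $\Gamma_0$ is singular at $p$, and then $\dot p=0$; or the two curves are smooth with the same tangent line, and this line contains $\dot p$.

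We can choose $\dot g$, not a multiple of $g$, which also vanishes at $\rho_j-1$ further points of $\Gamma_j$. By Lemma \ref{basic}(2) and B\'ezout's theorem,
$$
w(P_j)+|P_j|+t+\rho_j-1\le\gamma^2 .
$$
On the other hand, $u_{0j}\ge\gamma\gamma_0-z-t$. Together with (\ref{bez}), this yields
\begin{align*}
E_j&\le\gamma^2+1-N(\gamma)-\gamma\gamma_0+\gamma d/2\\
&=\tfrac12\gamma(d-m)+1-\tfrac32\gamma-\gamma\left(\gamma_0-\tfrac m2-\tfrac\gamma2\right).
\end{align*}
Since $\gamma_0-m/2>m/6>\gamma/2$, the first part of (\ref{claim}) follows. Let $m=d$. If $\gamma\ge2$, we obtain $E_j\le-2$. If $\gamma=1$, we obtain $E_j\le-(\gamma_0-d/2)<-d/6\le-1$.
\end{proof}

\begin{thm}\label{codim}
Assume that $6n+9k<d^2$. Let $(P,F)$ be an admissible family of marked curves of degree $d$, with $n$ points of weight $1$ and $k$ points of weight $2$. If $F$ is not integral, then
$$
\dim(P,F)\le N(d)-n-2k-2 .
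$$
\end{thm}

\begin{proof}
Put $w=n+2k$. The hypothesis implies that
$$
k<\tfrac19d^2,\qquad w<\tfrac29d^2,\qquad w+|P|<\tfrac13d^2 .
$$
We have to show that the integer $X=\dim(P,F)+w-N(d)$ satisfies $X<-1$.

If $F$ is reduced, then $\dim(P,F)=\dim(F)$ and we use Proposition \ref{reduced}. In case (b) there is nothing to prove. In case (a) we get $X\le w-\frac29d^2-1<-1$ if $k>0$, and $X<\frac16d^2-\frac29d^2\le-2$ if $k=0$.

Suppose now that $F$ is not reduced. Let $R$ be the reduced union of its multiple components, of degree $a$, so that $1\le a\le d/2$. Let $F'$ be the union of the other components. It has degree $m\le m_0$, where $m_0=d-2a$. We put $Q=P\cap R$ and $P'=P\setminus R$. Then $P'$ marks the reduced curve $F'$, and
$$
\dim(P,F)\le\dim(Q,R)+\dim(F'),\qquad N(d)-N(m_0)=2ad-2a^2+3a .
$$

\smallskip
{\it Case 1:} $d/3<a\le d/2$.

We use $\dim(Q,R)\le N(a)+|Q|$ and $\dim(F')\le N(m_0)$. They give
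$$
X<\left(\tfrac52a^2-2ad+\tfrac13d^2\right)-\tfrac32a .
$$
The expression in brackets is convex in $a$ and negative at $a=d/3$ and at $a=d/2$. Hence $X<-1$.

\smallskip
{\it Case 2:} $d/6\le a\le d/3$.

We use $\dim(Q,R)\le ad+3a-1-|Q|$ and $\dim(F')\le N(m_0)-|P'|$. They give
$$
X\le k-1-(ad-2a^2).
$$
In this range $ad-2a^2\ge d^2/9>k$, so $X<-1$.

\smallskip
{\it Case 3:} $a<d/6$.

By Lemma \ref{adm}(1), $k(Q)\le|Q|\le ad/2$. We apply Proposition \ref{reduced} to $(P',F')$. The functions $N(m)-\frac29m^2$ and $N(m)+e(m)$ are increasing, so we may replace $m$ by $m_0$ in its bounds.

If (a) holds, the first bound of Lemma \ref{adm}(2) gives
\begin{align*}
X&<N(a)+\tfrac12ad+\tfrac29(d^2-m_0^2)-(2ad-2a^2+3a)\\
&=\tfrac1{18}a(29a-11d)-\tfrac32a<-1 .
\end{align*}
If (b) holds, the second bound of Lemma \ref{adm}(2) gives
\begin{align*}
X&\le ad+3a-1+k(Q)+e(m_0)-(2ad-2a^2+3a)\\
&\le e(m_0)-a\left(\tfrac d2-2a\right)-1 .
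\end{align*}
For $a<d/8$, we have $e(m_0)\le a(d-2a)/3<a(d/2-2a)$. For $d/8\le a<d/6$, we have
$$
e(m_0)\le\frac{m_0^2}{27}\le\frac{d^2}{48}<\frac{d^2}{36}\le a\left(\frac d2-2a\right).
$$
In both cases $X<-1$.
\end{proof}

\section{Irreducibility}

In this section we assume that $d\ge6$ and $6n+9k<d^2$. We write
$$
N=N(d),\qquad w=n+2k,\qquad r=N-3n-4k,
$$
and we observe that $r>0$. Let $M$ be the variety of ordered sets of $n+k$ distinct points of $\C^2\subset\PP^2$. The first $n$ points have weight $1$ and the others have weight $2$. We define the scheme $\V\subset M\times\PP^N$ of marked curves by the equations
$$
f(p)=f_x(p)=f_y(p)=0\quad(p\in P),\qquad (f_{xx}f_{yy}-f_{xy}^2)(p)=0\quad(w(p)=2).
$$
It is the zero scheme of a section $\sigma$ of the vector bundle
$$
\mathcal E=\OO_{\PP^N}(1)^{\oplus3(n+k)}\oplus\OO_{\PP^N}(2)^{\oplus k}.
$$
Every component of $\V$ has dimension at least $N-w$. The projection $\pi:\V\to M$ is proper. Each fibre $\V_P$ is cut out in $\PP^N$ by $N-r$ equations, so it is non-empty and all its components have dimension at least $r$.

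\begin{defi}
A marked point is \emph{ordinary} if it has weight $1$ and is a node, or has weight $2$ and is an ordinary cusp. We denote by $U\subset\V$ the open set where $F$ is integral, all the marked points are double points, and at most one of them is not ordinary.
\end{defi}

\begin{lem}\label{U}
With the above notation:
\begin{enumerate}
\item The section $\sigma$ is transverse to the zero section along $U$. In particular, $U$ is smooth of pure dimension $N-w$.
\item Every admissible irreducible subvariety $B\subset\V\setminus U$ has dimension at most $N-w-2$.
\item At a general point of any component of $U$, all the marked points are ordinary and $F$ has no other singularities.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w<\frac29d^2$, Lemma \ref{vanishing} applies to $Y=Z(P,F)$ whenever $F$ is integral.

(1) The ideal generated by the equations at a marked point does not depend on the local analytic coordinates. At a marked double point $p$ of a reduced curve, we choose them so that $f=y^2+x^l$, where $l\ge w(p)+1$. The point is ordinary when equality holds, and $Z(P,F)$ is given by the ideal $(y,x^{w(p)})$. Writing $\dot p=(\dot x,\dot y)$, the differentials of the equations at $p$ are
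\begin{equation}\label{linear}
\dot f(0),\qquad \dot f_x(0)+f_{xx}(0)\,\dot x,\qquad \dot f_y(0)+2\dot y,\qquad 2\dot f_{xx}(0)+2f_{xxx}(0)\,\dot x,
\end{equation}
where the last one occurs only if $w(p)=2$. Let $Y^+$ be the scheme given by $(y,x^{w(p)})$ at the ordinary points and by $(y,x^{w(p)+1})$ at the non-ordinary one, if there is one. By Lemma \ref{vanishing}, the restriction of $\dot f$ to $Y^+$ can be prescribed arbitrarily. Since the $\dot p$ are also arbitrary, the linear forms (\ref{linear}), for all $p\in P$, are independent.

(2) By Theorem \ref{codim}, we may assume that the general curve of $B$ is integral, so that $\dim B=\dim(F)$. The forms (\ref{linear}) vanish on the tangent space of $B$. Hence $\dot f\in(y,x^{w(p)+1})$ at every non-ordinary marked double point. If there are two such points, then $f$ and all the $\dot f$ vanish on a scheme $Y^+\supset Z(P,F)$ of degree $w+2$.

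Otherwise, some marked point $p$ has multiplicity at least $3$ along $B$. Differentiating the vanishing of the $2$-jet of $f$ at $p$, we get $\dot f\in\m_p^3+(f_x,f_y)$. This ideal lies between $\m_p^3$ and $\m_p^2$ and has colength at least $4$. So it is contained in an ideal of colength $4$ which is still contained in $\m_p^2$. This gives a scheme $Y^+\supset Z(P,F)$ of degree $w+2$ or $w+3$ on which $f$ and all the $\dot f$ vanish. In both cases we conclude by Lemma \ref{vanishing} and (\ref{tangent}).

(3) In the same way, a non-ordinary marked point or an additional singular point would give a scheme $Y^+$ of degree $w+1$. The component would then have dimension at most $N-w-1$, contrary to (1).
\end{proof}

\begin{prop}\label{dominant}
Every admissible irreducible component $W$ of $\V$ satisfies $\pi(W)=M$.
\end{prop}

\begin{proof}
By Lemma \ref{U}(2), $W$ meets $U$. So $\dim W=N-w$, and $W\cap U$ is a connected component of the manifold $U$. Let $h$ be the codimension of the closed subvariety $M'=\pi(W)$ of $M$.

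Any component of $W\setminus U$ which dominates $M'$ is admissible, and hence has codimension at least $2$ in $W$. Let $P$ be a general point of $M'$; in particular, $M'$ is smooth at $P$. The fibre $W_P$ is projective of dimension $r+h$, and $W_P\setminus U$ has dimension at most $r+h-2$. Cutting with $r+h-1$ general hyperplanes, we find an integral projective curve
$$
\Lambda\subset W_P\cap U .
$$

By Lemma \ref{U}(1), $\mathcal E|_U$ is the normal bundle of $U$ in $M\times\PP^N$. Along $\Lambda$, the differential of $\pi$ maps the tangent spaces of $U$ into $T_PM'$. It therefore induces a surjection
$$
\mathcal E|_\Lambda\longrightarrow(T_PM/T_PM')\otimes\OO_\Lambda\cong\OO_\Lambda^{\oplus h}.
$$
But $\mathcal E|_\Lambda$ is a direct sum of line bundles of positive degree, so it has no non-zero map to $\OO_\Lambda$. Hence $h=0$.
\end{proof}

\begin{prop}\label{fibre}
The variety $U$ is non-empty and irreducible. For general $P\in M$, the fibre $\V_P$ is an integral complete intersection of dimension $r$, in which $\V_P\cap U$ is dense.
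\end{prop}

\begin{proof}
We first check that a general $P\in M$ is admissible. We have $n+k<d^2/6\le(d-1)(d-2)/2$, so by Severi \cite{Se} there is an integral curve of degree $d$ with $n+k$ nodes. We may assume that they lie in $\C^2$. The pair $(n+k,0)$ also satisfies (\ref{hyp}), and the set $U$ which corresponds to it is non-empty. Any component of $\V$ which meets $U$ is admissible. So Proposition \ref{dominant}, applied to $(n+k,0)$, proves the assertion.

We return to the pair $(n,k)$. Every component of $\V\setminus U$ which dominates $M$ is now admissible. By Lemma \ref{U}(2), $\V_P\setminus U$ has dimension at most $r-2$ for general $P$. By generic smoothness, the scheme $\V_P\cap U$ is smooth of dimension $r$. Since $\V_P$ is non-empty and its components have dimension at least $r$, it is a generically reduced complete intersection of dimension $r$, in which $\V_P\cap U$ is dense.

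By Bertini's theorem, the intersection of $\V_P$ with $r-1$ general hyperplanes is a smooth curve contained in $U$. This curve is a complete intersection, so it is connected. Distinct components of $\V_P$ do not meet in $U$, so they would give disjoint parts of this curve. Hence $\V_P$ is irreducible. It is reduced because it is Cohen--Macaulay and generically reduced.

Finally, the closure of each connected component of $U$ is an admissible component of $\V$. By Proposition \ref{dominant}, each connected component of $U$ meets the general fibre of $\pi$. As $\V_P\cap U$ is connected, so is $U$.
\end{proof}

\begin{thm}\label{main}
If $d\ge6$ and $6n+9k<d^2$, then $V_d(n,k)$ is non-empty and irreducible, of dimension $d(d+3)/2-n-2k$.
\end{thm}

\begin{proof}
Let $U^\circ\subset U$ be the set where all the marked points are ordinary and $F$ has no other singularities. By Lemma \ref{U} and Proposition \ref{fibre}, it is non-empty and irreducible, of dimension $N-w$. The map $(P,F)\mapsto F$ has finite fibres on $U^\circ$, and its image consists of the curves of $V_d(n,k)$ with no singular point on the line at infinity. This image is dense in $V_d(n,k)$, because the connected group $PGL_3(\C)$ preserves each irreducible component.
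\end{proof}

\begin{remark}
If $d\le5$, then (\ref{hyp}) forces $k\le2$, and the irreducibility is covered by Kang's theorem \cite{K}.
\end{remark}

\section{Application: position and monodromy of the singular points}\label{position}

Ordering the nodes and the cusps of a curve defines an unramified Galois covering $\tilde V_d(n,k)\to V_d(n,k)$ with group $S_n\times S_k$. The results of the previous section apply to this covering and to the map which sends a curve to its singular points.

\begin{cor}
Let $d\ge6$ and $6n+9k<d^2$.
\begin{enumerate}
\item The monodromy of the singular points over $V_d(n,k)$ is the full group $S_n\times S_k$.
\item Given $n+k$ general points of $\PP^2$, there are curves of $V_d(n,k)$ with nodes at the first $n$ points and cusps at the others. They form an irreducible family of dimension $d(d+3)/2-3n-4k$, whose closure in $\PP^N$ is a complete intersection of degree $2^k$.
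\end{enumerate}
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{main}, $U^\circ$ is dense in $\tilde V_d(n,k)$. So the covering is connected, which is (1).

Since $U^\circ$ contains a dense open subset of the irreducible variety $U$, and $U$ dominates $M$, the set $\V_P\cap U^\circ$ is dense in $\V_P$ for general $P$. Now (2) follows from Proposition \ref{fibre}, because $\V_P$ is cut out by $3(n+k)$ hyperplanes and $k$ quadrics.
\end{proof}

\begin{remark}
A family of the expected dimension can have its singular points in general position only if $6n+8k\le d^2+3d$. Thus the coefficient $6$ of $n$ cannot be improved in part (2), and the coefficient $9$ of $k$ could at best be replaced by $8$.
\end{remark}

\section{The cuspidal case}

We now take $n=0$. The following curves belong to the type $A^3F+D^2G=0$, which is the usual source of obstructed families (see \cite{Sh,GLS3}). We include the computation for completeness.

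\begin{ex}\label{example}
Let $p\ge6$ and $d=3p$. Take general forms $A,D,G$ of degrees $p$, $p+3$, $p-6$, and let $C$ be the curve
$$
A^3+D^2G=0 .
$$
By Bertini's theorem, $C$ is smooth outside $A=DG=0$, and it is clearly smooth at the points $A=G=0$. At each of the points $A=D=0$ it has an ordinary cusp, with Tjurina ideal $(D,A^2)$. All the singularities are unibranch, so $C$ is integral. Thus $C\in V_d(0,k)$ with
$$
k=p(p+3)=\tfrac19d^2+d .
$$
The Tjurina scheme $Z$ of $C$ is a complete intersection of type $(p+3,2p)$. Its Koszul resolution gives $H^1(\I_Z(d))\cong H^2(\OO_{\PP^2}(-3))\ne0$. The family is T-smooth at $C$ if and only if $H^1(\I_Z(d))=0$ (see \cite[Proposition 1.1]{GLS2}), so it is not T-smooth at $C$.
\end{ex}

\begin{cor}
If $d\ge6$ and $k<d^2/9$, then $V_d(0,k)$ is T-smooth and irreducible. This statement becomes false if $1/9$ is replaced by any larger constant.
\end{cor}

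\begin{proof}
The T-smoothness follows from the criterion $4n+9k\le(d+3)^2$ recalled in the introduction, and the irreducibility from Theorem \ref{main}. The last assertion follows from Example \ref{example} with $p$ large.
\end{proof}

\begin{remark}
Example \ref{example} does not show that the family is reducible. Let $c$ be the supremum of the numbers $c'$ such that $V_d(0,k)$ is irreducible for all large $d$ and all $k\le c'd^2$. Theorem \ref{main} and the reducible families $V_{6p}(0,6p^2)$ of \cite{Sh} give
$$
\tfrac19\le c\le\tfrac16,
$$
where the lower bound of \cite{GLS2} was $1/18$. The exact value of $c$ remains unknown.
\end{remark}

\end{document}
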